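\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\C}{\operatorname{C}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\LI}{\operatorname{LI}}
\newcommand{\lab}{\operatorname{lab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cnv}[thm]{Convention}

\title[Borel's Conjecture and the Pytkeev property]
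{Pointwise convergence without $\gamma$-sets:\\
Borel's Conjecture and the Pytkeev property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $X\sbst\R$ is a $\gamma$-set, a $\delta$-set, or a $\pi$-set if
pointwise closures in $\C(X)$ are determined, respectively, by limits of
sequences, by iterated limits of partial functions, or by countable
$\pi$-networks of infinite sets (the Pytkeev property). We prove that,
consistently, there is an uncountable $\pi$-set while all $\delta$-sets, and
thus all $\gamma$-sets, are countable. In this model every separable
Fr\'echet--Urysohn space $\C(X)$ is metrizable, but some separable Pytkeev one
is not. The Gerlits--Nagy Problem has a positive answer there, and Sakai's
problems have negative answers, even for Borel functions. In particular, the
Orenshtein--Tsaban solution of Miller's Problem does not extend to the Pytkeev
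property.

We also prove that the $\gamma$-property need not reflect: the continuum can be
arbitrarily large, with a $\gamma$-set of cardinality $\fc$ and no uncountable
$\gamma$-set of smaller cardinality.

Both models are iterations with many automorphisms, in which a set is kept from
being a $\gamma$-set by twins of its points.
\end{abstract}

\maketitle

\section{Introduction and basic results}

For a Tychonoff space $X$, let $\C(X)$ and $\B(X)$ be the subspaces of $\R^X$
consisting of the continuous and of the Borel functions. We compare three
ways in which countable objects may determine closures in these spaces.

An \emph{$\omega$-cover} of $X$ is a family $\mathcal U$ of proper subsets of
$X$ such that every finite subset of $X$ lies in one of them. Write
$\liminf_nB_n=\bigcup_m\bigcap_{n\ge m}B_n$, and let $\LI(\mathcal U)$ be the
least family that includes $\mathcal U$ and is closed under this operation.
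Following Gerlits and Nagy \cite{GN}, $X$ has \emph{property $\gamma$} if every
open $\omega$-cover has members $U_n$ with $X=\liminf_nU_n$. It has
\emph{property $\delta$} if $X\in\LI(\mathcal U)$ for every open $\omega$-cover
$\mathcal U$. The first property holds exactly when $\C(X)$ is
Fr\'echet--Urysohn \cite{GN}. Orenshtein and Tsaban \cite{OT} showed that the
second holds exactly when closures in $\C(X)$ are obtained by iterating
pointwise limits of sequences of partial functions.

\begin{defn}
A space has the \emph{Pytkeev property} if, whenever $y\in\overline A\sm A$,
there are infinite sets $A_0,A_1,\dots\sbst A$ such that every neighborhood of
$y$ includes some $A_n$. A space $X$ has \emph{property $\pi$} if $\C(X)$ has the
Pytkeev property.
\end{defn}

Sets of reals with these properties are \emph{$\gamma$-sets},
\emph{$\delta$-sets} and \emph{$\pi$-sets}. We have
$$\text{countable}\Longrightarrow\gamma\Longrightarrow\delta\Longrightarrow\pi,$$
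the last implication being due to Sakai \cite{Sakai2}. Gerlits and Nagy asked
whether $\delta$ implies $\gamma$, and Sakai \cite{Sakai1,Sakai2} asked whether
$\pi$ implies $\gamma$, or at least $\delta$. There are positive results for
$\delta$, the first of which answered a question of Miller.

\begin{thm}[Orenshtein--Tsaban \cite{OT}]\label{OTthm}
Properties $\delta$ and $\gamma$ are equivalent when open covers are replaced by
countable Borel covers. For open covers, they are equivalent among the spaces
satisfying $\mathsf S_1(\Gamma,\Gamma)$ hereditarily.
\end{thm}

The general questions were answered by Bardyla, \v Supina and Zdomskyy
\cite{BSZ}. They constructed a $\delta$-set that is not a $\gamma$-set from
$\fp=\fc$, and a $\pi$-set that is not a $\delta$-set from the Continuum
Hypothesis. Their sets are obtained by modifying the Galvin--Miller construction
\cite{GM} of a $\gamma$-set, under hypotheses that also provide uncountable
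$\gamma$-sets.

This leaves a more basic question, since the very existence of uncountable
examples is independent of ZFC. There are uncountable $\gamma$-sets if
$\fp>\aleph_1$ \cite{GM} or $\fb=\aleph_1$ \cite{OTlin}. In Laver's model for
Borel's Conjecture \cite{Laver} all $\pi$-sets are countable \cite{ST}. Miller
\cite{Miller} proved that all $\gamma$-sets are countable in the Hechler model,
where Borel's Conjecture fails, and his argument rules out uncountable
$\pi$-sets too. Does the existence of an uncountable $\pi$-set always imply that
of an uncountable $\gamma$-set? Our main result is that it does not.

\begin{thm}\label{main}
Assume the Continuum Hypothesis and $\square_{\omega_1}$. In some ccc extension,
$\fb=\fc=\aleph_2$ and the following hold.
\begin{enumerate}
\item There is $X\sbst\R$ of cardinality $\aleph_1$ such that $\C(X)$, and every
countable subspace of $\B(X)$, have the Pytkeev property.
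\item Every $\delta$-set is countable. In particular, every $\gamma$-set is
countable.
\end{enumerate}
\end{thm}

The hypotheses hold in the constructible universe. The theorem strengthens the
negative solutions of both of Sakai's problems. It also shows that neither part
of Theorem \ref{OTthm} extends to $\pi$ (Section \ref{conseq}).

The same construction has a second application. If there is an uncountable set
of strong measure zero, or one with Rothberger's property, then there is one of
cardinality $\aleph_1$. For the former this is trivial, and for the latter see
\cite{Miller}. The $\gamma$-property behaves differently.

\begin{thm}\label{gap}
Let $\kappa>\aleph_1$ be regular, with $\lambda^{\aleph_0}<\kappa$ for all
$\lambda<\kappa$. In some ccc extension, $\fb=\fc=\kappa$ and the following hold.
\begin{enumerate}
\item There is $X\sbst\R$ of cardinality $\kappa$ with property $\gamma$, even
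for countable Borel covers.
\item Every $\delta$-set of cardinality less than $\kappa$ is countable.
\end{enumerate}
\end{thm}

We do not decide whether there may be an uncountable $\delta$-set when all
$\gamma$-sets are countable; see Problem \ref{open}.

The established way to destroy Fr\'echet--Urysohn properties permanently is to
create a family that is eventually narrow or $\omega$-hitting, and to preserve
it. This is done in \cite{Miller,BH} and in the solution of Malykhin's Problem
by Hru\v s\'ak and Ramos-Garc\'{\i}a \cite{HRG}. Such families destroy the
Pytkeev property too. We therefore use this method only to show that an
uncountable $\delta$-set $Y$ must contain many points whose names are copies of
one name (Section \ref{hechler}). Each of these points has a \emph{twin} outside
$Y$. We add an $\omega$-cover of $Y$ in which only finitely many members contain
both a given point and its twin. By symmetry, a subsequence that eventually
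covers the points must eventually cover some of the twins, and this is
impossible (Section \ref{kill}).

We first translate the two sides of Theorem \ref{main} into statements about
sequences. Call $(U_k)_{k<\omega}$ an \emph{$\omega$-sequence for $X$} if every
finite subset of $X$ is included in $U_k$ for infinitely many $k$.

\begin{lem}\label{g2l}
Let $X\sbst2^\omega$. Assume that for each $\omega$-sequence $(U_k)$ of Borel
sets for $X$ there are infinite sets $A_0,A_1,\dots\sbst\omega$ such that each
finite subset of $X$ is included in $\bigcap_{k\in A_n}U_k$ for some $n$. Then
$\C(X)$ and all countable subspaces of $\B(X)$ have the Pytkeev property.
\end{lem}

\begin{proof}
Let $f,f_0,f_1,\dots\in\B(X)$ be distinct, with $f$ in the closure of
$\{f_k:k<\omega\}$. For each $m\ge1$, the sets $\{x:|f_k(x)-f(x)|<1/m\}$ form an
$\omega$-sequence for $X$. Let $A_{m,n}$, $n<\omega$, be given by the assumption.
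Every neighborhood of $f$ includes one of the sets $\{f_k:k\in A_{m,n}\}$. The
assertion on $\C(X)$ follows, as this space has countable tightness.
\end{proof}

The next lemma uses the diagonalization behind Theorem \ref{OTthm}.

\begin{lem}\label{small}
Let $Y\sbst2^\omega$ be a $\delta$-set, $(U_k)$ an $\omega$-sequence of open sets
for $Y$, and $Y_0\sbst Y$ a set of cardinality less than $\fb$. Then
$Y_0\sbst\liminf_{k\in A}U_k$ for some infinite $A\sbst\omega$.
\end{lem}

\begin{proof}
This is trivial if infinitely many $U_k$ include $Y$. Otherwise discard those
that do, and add countably many points of $Y$ to $Y_0$ so that no $U_k$ includes
$Y_0$. Let $\mathcal B$ consist of the sets $B\sbst Y$ such that
$B\cap Y_0\sbst\liminf_mU_{k(m)}$ for some $k\colon\omega\to\omega$. It contains
all sets $U_k\cap Y$.

Suppose that $B_n\cap Y_0\sbst\liminf_mU_{k(n,m)}$ for all $n$. For $y\in Y_0$,
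choose $f_y\in\omega^\omega$ such that $y\in U_{k(n,m)}$ whenever $y\in B_n$ and
$m\ge f_y(n)$. If $g$ eventually dominates all $f_y$, then $n\mapsto k(n,g(n))$
witnesses that $\liminf_nB_n\in\mathcal B$. Hence $\mathcal B$ is closed under
$\liminf$, and so $Y\in\mathcal B$. A witness for $Y$ takes no value infinitely
often, and its range is the required set $A$.
\end{proof}

Tychonoff spaces with property $\delta$ have Rothberger's property \cite{GN}, and
are therefore zero-dimensional. Thus we may work in the Cantor space $2^\omega$.

\section{The forcing (labels, templates and twins)}\label{forcing}

The two models are constructed together.

\begin{cnv}
In \emph{Case $\pi$} the ground model $V$ is as in Theorem \ref{main}, and
$\kappa=\omega_2$. In \emph{Case $\gamma$}, $V$ and $\kappa$ are as in Theorem
\ref{gap}. In both cases $\kappa$ is regular, $\lambda^{\aleph_0}<\kappa$ for
$\lambda<\kappa$, and $\kappa^{\aleph_0}=\kappa$.
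\end{cnv}

The square principle is used only through the following function.

\begin{lem}[{Todorcevic \cite[Chapter 7]{Tod}}]
If $\square_{\omega_1}$ holds, there is $\rho\colon[\omega_2]^2\to\omega_1$ such
that for all $\eta<i<j<\omega_2$ and $\xi<\omega_1$:
\begin{enumerate}
\item[($\rho1$)] $\rho(\eta,j)\le\max\{\rho(\eta,i),\rho(i,j)\}$;
\item[($\rho2$)] $\rho(\eta,i)\le\max\{\rho(\eta,j),\rho(i,j)\}$;
\item[($\rho3$)] the set $\{\zeta<i:\rho(\zeta,i)\le\xi\}$ is countable.
\end{enumerate}
\end{lem}

We define an iteration of length $\kappa$ by recursion. We first describe its
general form, and then its stages. Whatever concerns a set $I$ of stages depends
only on the stages in $I$, and is available once these have been defined.

\subsubsection*{Labels}
Let $Z=\omega_1\times[\kappa]^{<\omega}$. Its elements are \emph{labels}, and
$\xi$ is the \emph{height} of the label $(\xi,s)$. For $i<\kappa$, let
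$$\sigma_i(\xi,s)=(\xi,s\mathbin{\triangle}\{i\}).$$
Maps on $Z$ act on tuples entrywise. For $I\sbst\kappa$, an \emph{$I$-orbit} is an
orbit of the group generated by $\{\sigma_i:i\in I\}$. For a set or a tuple $F$
of labels, $[F]_I$ is the union of the $I$-orbits that meet $F$.

Stage $i$ comes with a countable set $I_i\sbst i$, a countable set $S_i\sbst Z$,
and a set $D_i\sbst Z$. A set $I\sbst\kappa$ is \emph{closed} if $I_i\sbst I$ for
all $i\in I$. Each $I_i$ will be closed. Ordinals are closed, and so are unions
and intersections of closed sets.

In Case $\gamma$, $D_i=Z$. In Case $\pi$, once $I_i$ and $S_i$ are given, we
choose $h_i<\omega_1$ greater than all $h_j$ with $j\in I_i$, all values of $\rho$
on pairs from $I_i\cup\{i\}$, and the heights of all labels in $S_i$. We then
enlarge $S_i$ to include $h_i\times\{\emptyset\}$, and set
$$D_i=\{(\xi,s)\in Z:\xi\ge h_i,\text{ and }\rho(\eta,i)\le\xi
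\text{ for all }\eta\in s\cap i\}.$$
For countable $I$, let $h(I)$ be the supremum of the ordinals $h_i$, $i\in I$, and
of the values of $\rho$ on pairs from $I$.

An \emph{isomorphism} between $I$-orbits is a bijection that, for each $i\in I$,
commutes with $\sigma_i$ and preserves membership and nonmembership in $D_i$.

\begin{lem}\label{types}
Let $I$ be countable.
\begin{enumerate}
\item There are only countably many isomorphism types of $I$-orbits.
\item In Case $\pi$, each $I$-orbit of height at least $h(I)$ is, for each
$i\in I$, included in $D_i$ or disjoint from $D_i$.
\end{enumerate}
\end{lem}

\begin{proof}
In Case $\gamma$ all $I$-orbits are isomorphic. In Case $\pi$, fix $\xi$ and let
$$N_\eta=\{i\in I:i\le\eta\text{ or }\rho(\eta,i)\le\xi\},\qquad
N(s)=I\cap\bigcap_{\eta\in s}N_\eta.$$
Then $(\xi,s)\in D_i$ if and only if $\xi\ge h_i$ and $i\in N(s)$. Each $I$-orbit
has the form $\{(\xi,s\cup e):e\in[I]^{<\omega}\}$ with $s\cap I=\emptyset$, and
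its type is determined by $\xi$ and $N(s)$. By ($\rho3$),
$N_\eta=I\cap(\eta+1)$ for all but countably many $\eta$. As $I$ has countably
many initial segments, each height contributes countably many types.

If $\xi\ge h(I)$, then $N_\eta=I$ for $\eta\in I$, which gives (2). Moreover, every
$N_\eta$ is then an initial segment of $I$, by ($\rho2$). For these heights the
type depends only on the initial segment $N(s)$, and (1) follows.
\end{proof}

\begin{defn}
Let $I$ be closed and countable. A permutation $\theta$ of $Z$ is
\emph{$I$-admissible} if, for each $i\in I$, it commutes with $\sigma_i$, maps
$D_i$ onto $D_i$, and fixes $S_i$ pointwise. For $S\sbst Z$, let
$\mathcal G(I,S)$ be the group of $I$-admissible permutations that fix $S$
pointwise. A countable union $S$ of $I$-orbits is \emph{$I$-full} if it includes
$S_i$ for all $i\in I$, and every $I$-orbit outside $S$ is isomorphic to
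uncountably many others.
\end{defn}

By Lemma \ref{types}, every countable set of labels is included in an $I$-full
set. If $S$ is $I$-full, then exchanging two isomorphic $I$-orbits outside $S$, by
an isomorphism and its inverse, gives an element of $\mathcal G(I,S)$. Since
$I$-orbits are countable and have countably many types, it follows that
\begin{equation}\label{few}
\mathcal G(I,S)\text{ has countably many orbits on }Z^n
\end{equation}
for all $n<\omega$ and all countable $S$.

\subsubsection*{The form of the iteration}
Let $\bbH$ be Hechler forcing in tree form. Its conditions are the trees
$T\sbst\omega^{<\omega}$ with a stem, such that every node extending the stem has
a cofinite set of immediate successors. They are ordered by inclusion. This
forcing is Borel and $\sigma$-centered, and its generic branch dominates the
ground model.

For closed $I$, let $\bbP_I$ be the finite support iteration that begins with
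$\operatorname{Fn}(Z\times\omega,2)$, adding Cohen reals $x_z\in2^\omega$ for
$z\in Z$, and then runs through the stages $i\in I$. The iterand at $i$ is one of
the following.
\begin{itemize}
\item The poset $\bbH$, as computed in the extension by $\bbP_{I\cap i}$.
\item A poset $\bbQ_i$ of pairs $(t,F)$ from $V$, whose underlying set is in $V$
and whose order is determined in the extension by $\bbP_{I_i}$. We call $t$ the
\emph{stem}. This poset will be ccc in all extensions that preserve $\omega_1$.
\end{itemize}
We use only the dense set of conditions whose coordinates are actual pairs
$(t,F)$, or names for trees with a specified stem. Let $\bbB_I$ be the completion
of $\bbP_I$. Names for reals are identified with sequences of Boolean values. The
final forcing is $\bbP_\kappa$. For a generic filter $G$, let
$V_\alpha=V[G\cap\bbP_\alpha]$.

The following facts are standard; compare Judah and Shelah \cite{JS}.

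\begin{lem}\label{standard}
Let $I\sbst J$ be closed, and let $\alpha\le\kappa$.
\begin{enumerate}
\item $\bbB_I$ is a complete subalgebra of $\bbB_J$.
\item $|\bbB_\kappa|=\kappa$, and each name for a real is a $\bbB_K$-name for some
countable closed $K$.
\item For $b\in\bbB_I$, the least element $b\res\alpha$ of $\bbB_\alpha$ above $b$
belongs to $\bbB_{I\cap\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use induction along $J$. At a stage $i\in I$, we need that the maximal
antichains of the iterand of the smaller model remain maximal in the iterand of
the larger one. For $\bbQ_i$ the two iterands are the same. For $\bbH$,
compatibility is arithmetical, and so maximality of a countable antichain is a
$\Pi^1_1$ statement. Stages in $J\sm I$ are trivial, and at limits we use that
supports are finite.

(2) This follows by induction from the ccc and $\kappa^{\aleph_0}=\kappa$.

(3) For a condition $p\in\bbP_I$, $p\res\alpha$ is the usual restriction, and
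$b\mapsto b\res\alpha$ commutes with suprema.
\end{proof}

For countable closed $I$, an $I$-admissible permutation $\theta$ will act as an
automorphism of $\bbP_I$ and $\bbB_I$. It moves the labels in the Cohen part and
in the sets $F$, acts recursively on names for trees, and keeps all stems. Thus
$\theta\dot x_z=\dot x_{\theta z}$, whereas the generic sequence of each stage,
the union of the stems, has a name fixed by $\theta$. These actions are coherent
with the inclusions in Lemma \ref{standard}(1). A set $S\sbst Z$ \emph{supports} a
$\bbB_I$-name if the name is fixed by $\mathcal G(I,S)$. By induction and the ccc,
every $\bbB_I$-name for a real has a countable support.

\begin{defn}
Let $I$ be closed and countable, and let $S\sbst Z$ be countable. An
\emph{$(I,S)$-template} in $n\ge0$ variables is a function $\Phi\in V$ assigning
to each $\bar u\in Z^n$ a $\bbB_I$-name for an element of $2^\omega$, such that
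$$\Phi(\theta\bar u)=\theta\Phi(\bar u)\quad\text{for all }\theta\in\mathcal G(I,S).$$
In the extension, $\Phi(\bar u)$ also denotes the value of this name. There, we
call $\bar u$ \emph{rigid} if every $\bar v\in Z^n$ with
$\Phi(\bar v)=\Phi(\bar u)$ has all of its entries in $[\bar u]_I$.
\end{defn}

The set $I$ is regarded as part of the template. For $\theta\in\mathcal G(I,S)$ we
have $\theta\bv{\bar u\text{ is rigid}}=\bv{\theta\bar u\text{ is rigid}}$.
Substituting a label $z$ for one of the variables gives an
$(I,S\cup\{z\})$-template in $n-1$ variables. By \eqref{few}, a template is
determined by countably many of its values, so there are only $\kappa$ templates.

\subsubsection*{The stages}
Let $Z_0=\omega_1\times\{\emptyset\}$ in Case $\pi$, and $Z_0=Z$ in Case $\gamma$.
The set promised in the theorems is
$$X=\{x_z:z\in Z_0\}.$$

If $i$ is zero or a limit ordinal, then $i$ is a \emph{Hechler stage}. We force
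with $\bbH$, add a real $d_i$, and start from $I_i=S_i=\emptyset$. Each successor
stage $i$ is assigned a \emph{task} of one of two kinds. A task includes a
countable closed $I\sbst i$ and a countable $S\sbst Z$, and we start from $I_i=I$
and $S_i=S$. There are $\kappa$ tasks. By the usual bookkeeping, each of them is
assigned to $\kappa$ many stages.

\smallskip
\noindent\emph{Cover stages.} The task is a $\bbB_I$-name, supported by $S$, for (a
code of) a sequence $(U_k)$ of Borel sets, forced by every condition to be an
$\omega$-sequence for $X$. A condition of $\bbQ_i$ is a pair $(t,F)$, where $t$ is
a finite increasing sequence of natural numbers and $F$ is an \emph{allowed}
finite set of labels. In Case $\gamma$ all finite sets are allowed. In Case $\pi$,
$F$ is allowed if
$$F\sbst D_i\cup(h_i\times\{\emptyset\})\text{, and }F
\text{ meets each }I_i\text{-orbit at most once.}$$
We let $(t',F')\le(t,F)$ if $t'$ extends $t$, $F'\supseteq F$, and $x_z\in U_k$ for
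every $z\in F$ and every new entry $k$ of $t'$.

\smallskip
\noindent\emph{Twin stages.} The task is an $(I,S)$-template $\Phi$ in $n\ge1$
variables. A condition of $\bbQ_i$ is a pair $(t,F)$, where $t$ is a finite
sequence of clopen subsets of $2^\omega$ and $F\sbst D_i^{\,n}$ is finite. We let
$(t',F')\le(t,F)$ if $t'$ extends $t$, $F'\supseteq F$, and
$$\{\Phi(\bar u),\Phi(\sigma_i\bar u)\}\not\sbst C$$
for every new entry $C$ of $t'$ and every $\bar u\in F$ such that $\bar u$ and
$\sigma_i\bar u$ are both rigid. The empty set can always be appended to a stem,
so this stage adds an infinite sequence $(C^i_k)_{k<\omega}$.

\smallskip
Two things must be checked for the recursion to continue. The first is the ccc.
Conditions $(t,F)$ and $(t,F')$ are compatible whenever $(t,F\cup F')$ is a
condition. This can fail only at cover stages in Case $\pi$. There, among
uncountably many allowed sets, we find uncountably many whose sets of
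$I_i$-orbits form a $\Delta$-system. Orbits are countable, so we may assume that
they have the same labels in the orbits of the root. The union of any two of them
is then allowed.

The second is that admissible permutations preserve $\bbQ_i$ and its order. If $J$
is countable and closed, $i\in J$, and $\theta$ is $J$-admissible, then $\theta$
belongs to $\mathcal G(I_i,S_i)$, preserves $D_i$, and commutes with $\sigma_i$.
Both definitions are invariant under such permutations.

This completes the construction. The forcing is ccc, has cardinality $\kappa$,
and adds dominating reals cofinally often. Hence $\fb=\fc=\kappa$ in $V[G]$.

\subsubsection*{Three lemmas on symmetry}
For a condition $p$, let $\lab(p)$ be the finite set of labels that occur in its
Cohen part or in its sets $F$ at cover stages.

\begin{lem}\label{copy}
Let $p\in\bbP_I$, and let $\theta$ be $I$-admissible. Assume that each label in
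$\lab(p)$ is either fixed by $\theta$ or mapped outside $[\lab(p)]_I$. Then $p$ and
$\theta p$ are compatible.
\end{lem}

\begin{proof}
The Cohen parts overlap only at fixed labels, where they agree. At every stage the
two conditions have the same stem. At a cover stage, $F\cup\theta F$ is allowed,
because $F$ and $\theta F$ are allowed and $\theta F\sm F$ is disjoint from $[F]_I$.
A common extension is obtained by taking the union of the Cohen parts, the unions
of the finite sets, and the intersections of the trees.
\end{proof}

The next two lemmas play the role of least supports in permutation models.

\begin{lem}\label{nonrigid}
For each $(I,S)$-template $\Phi$ there is a countable $S'\sbst Z$ such that, in
$V[G]$, if $\bar u$ is not rigid, then $\Phi(\bar u)=\Phi(\bar v)$ for some
$\bar v$ with an entry in $S'$.
\end{lem}

\begin{proof}
We may assume that $S$ is $I$-full. Choose a representative $\bar w$ of each of the
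countably many orbits of $\mathcal G(I,S)$ on $Z^n$. By the ccc,
$$\bv{\bar w\text{ is not rigid}}=\bigvee_{\bar v\in R(\bar w)}
\bv{\Phi(\bar v)=\Phi(\bar w)}$$
for a countable set $R(\bar w)$ of tuples, each having an entry outside
$[\bar w]_I$. Let $S'\supseteq S$ be a countable union of $I$-orbits that contains
the entries of all these tuples $\bar w$ and $\bar v$.

Let $\bar u$ be nonrigid. If it has an entry in $S'$, there is nothing to prove.
Otherwise write $\bar u=\tau\bar w$, with $\bar w$ a representative and
$\tau\in\mathcal G(I,S)$. The sets $[\bar w]_I$, $[\bar u]_I$ and $S$ are pairwise
disjoint. Let $\theta$ be $\tau$ on the first, $\tau^{-1}$ on the second, and the
identity elsewhere. Then $\theta\in\mathcal G(I,S)$. Applying $\theta$ to the
displayed equation, we find $\bar v\in R(\bar w)$ with
$\Phi(\theta\bar v)=\Phi(\bar u)$. An entry of $\bar v$ outside $[\bar w]_I$ lies in
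$S'$ and is fixed by $\theta$.
\end{proof}

\begin{lem}\label{support}
Let $\Phi$ be an $(I,S)$-template and $\Psi$ an $(I',S')$-template, where
$I\sbst I'$, $S\sbst S'$, and $S'$ is $I'$-full. In $V[G]$, if $\bar u$ is rigid for
$\Phi$ and $\Phi(\bar u)=\Psi(\bar v)$, then all entries of $\bar u$ lie in
$S'\cup[\bar v]_{I'}$.
\end{lem}

\begin{proof}
Let $p\in\bbP_{I'}$ force the hypothesis, and suppose that an entry $u$ of $\bar u$
is not in $S'\cup[\bar v]_{I'}$. Let $\theta$ exchange the $I'$-orbit of $u$ with an
isomorphic one that avoids $S'$, $\bar u$, $\bar v$ and $\lab(p)$. Then $\theta$
fixes the name $\Psi(\bar v)$. By Lemma \ref{copy}, $p$ and $\theta p$ have a common
extension. It forces that $\bar u$ is rigid and that
$\Phi(\theta\bar u)=\Psi(\bar v)=\Phi(\bar u)$. But $\theta u\notin[\bar u]_I$.
\end{proof}

\section{Borel functions (the set $X$)}

\begin{lem}\label{valid}
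At each cover stage $i$, the set $A_i$ of entries of the generic stems is infinite.
\end{lem}

\begin{proof}
It suffices to show that, for each allowed $F$, it is forced that
$\{x_z:z\in F\}\sbst U_k$ for infinitely many $k$. For $F\sbst Z_0$ this is part of
the definition of a task. This settles Case $\gamma$.

In Case $\pi$, let $z\in F\cap D_i$. By ($\rho2$) and the choice of $h_i$, we have
$z\in D_j$ for all $j\in I_i$. By Lemma \ref{types}(2), the $I_i$-orbit of $z$ is
included in all these sets $D_j$. The same holds for the $I_i$-orbit of
$(\xi,\emptyset)$, for each $\xi\ge h_i$. Hence there is an isomorphism between the
two orbits that sends $z$ to $(\xi,\emptyset)$. Neither orbit meets $S_i$ or any
$S_j$ with $j\in I_i$.

The labels in $F\cap D_i$ lie in distinct $I_i$-orbits. Using a new large $\xi$ for
each of them, and exchanging the orbits, we obtain $\theta\in\mathcal G(I_i,S_i)$
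with $\theta F\sbst Z_0$. The assertion is forced for $\theta F$, and $\theta$ fixes
the name of $(U_k)$. So it is forced for $F$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{gap}(1)]
The reals $x_z$ are distinct, so $X$ has the stated cardinality. Let
$(U_k)\in V[G]$ be an $\omega$-sequence of Borel sets for $X$. It has a
$\bbB_I$-name with $I$ countable and closed. Modify the name so that it denotes the
constant sequence $2^\omega$ whenever it fails to denote an $\omega$-sequence for
$X$. With a countable support, this name is a task.

In Case $\gamma$, let $i$ be a stage with this task. Every label belongs to the set
$F$ of some generic condition at $i$, and thus $X\sbst\liminf_{k\in A_i}U_k$.

In Case $\pi$, let $i_0,i_1,\dots$ be distinct stages with this task, chosen in $V$.
A finite $F\sbst Z_0$ is allowed at each of them. Every condition can be extended by
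placing $(\emptyset,F)$ at some stage $i_n$ outside its support. By genericity,
$\{x_z:z\in F\}\sbst\bigcap_{k\in A_{i_n}}U_k$ for some $n$. Apply Lemmas
\ref{valid} and \ref{g2l}.
\end{proof}

\section{Dominating reals (Miller's cover)}\label{hechler}

For $d\in\omega^\omega$, list in a canonical way all pairs $(m,H)$ with
$H\sbst2^{d(m)}$ and $|H|\le m$. If $(m,H)$ is the $k$-th pair, let
$$W^d_k=\{y\in2^\omega:y\res d(m)\in H\}.$$
These clopen sets form an $\omega$-sequence for $2^\omega$. This is the cover used
by Miller \cite{Miller}. We determine which old reals can be eventually covered by
one of its subsequences, when $d$ is added at a Hechler stage.

The one-step analysis is essentially known. Part (1) below is the argument of
Baumgartner and Dordal \cite{BD}, in the form used by Brendle and Hru\v s\'ak
\cite{BH}. Part (2) adapts \cite[Lemma 2]{Miller}. We give the proofs because we
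need the witnesses to be canonical.

\begin{lem}\label{onestep}
To each $\bbH$-name $\dot B$ for an infinite subset of $\omega$ and each
$t\in\omega^{<\omega}$, one can assign an infinite set $B[t]\sbst\omega$ and a finite
set $K_t\sbst2^\omega$, so that the following hold for $a\sbst\omega$ and
$y\in2^\omega$ in the ground model.
\begin{enumerate}
\item If some condition forces $\dot B\sbst^*a$, then $B[t]\sbst^*a$ for some $t$.
\item If some condition forces $y\in\liminf_{k\in\dot B}W^{\dot d}_k$, where
$\dot d$ is the generic real, then $y\in K_t$ for some $t$.
\end{enumerate}
The assignment is definable from the Boolean values $\bv{k\in\dot B}$. It is
absolute between transitive models containing countable antichains that represent
these values.
\end{lem}

\begin{proof}
Say that $t$ \emph{favors} a statement if no condition with stem $t$ forces its
negation. Conditions with the same stem are closed under finite intersections, so a
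node that favors a finite disjunction favors one of its terms. Also, $t$ favors a
statement if and only if $t\cat l$ does for infinitely many $l$. Indeed, conditions
with stems $t\cat l$, for all but finitely many $l$, can be joined to a condition
with stem $t$. Below, nodes of a condition are understood to extend its stem.

(1) Let $B_t=\{k:t\text{ favors }k\in\dot B\}$. If $B_t$ is infinite, let $B[t]=B_t$.
Otherwise, let
$$B[t]=\{\min(B_{t\cat l}\sm B_t):l<\omega,\ B_{t\cat l}\not\sbst B_t\}$$
if this set is infinite. In the remaining case let $B[t]=\omega$.

Suppose that $T$ forces $\dot B\sm m\sbst a$. Then $B_t\sm m\sbst a$ for all nodes
$t$ of $T$. So we are done if one of the first two clauses applies to a node of $T$.
Assume that this never happens. Each $k\notin B_t$ belongs to only finitely many sets
$B_{t\cat l}$. Hence, for every node $t$ of $T$, the set $B_t$ is finite and includes
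$B_{t\cat l}$ for almost all $l$. Prune $T$ to a condition with the same stem $t_0$,
all of whose nodes $t$ satisfy $B_t\sbst B_{t_0}$. It forces $\dot B\sbst B_{t_0}$, a
contradiction.

(2) Let $\dot M$ name the set of all $m$ such that some pair $(m,H)$ has its index in
$\dot B$, and let $\dot H_m$ name the first such $H$. Each $m$ occurs in finitely many
pairs, so $\dot M$ is forced to be infinite.

Let $m=|t|$. If $t$ does not favor $m\in\dot M$, let $K_t=\emptyset$. Otherwise the set
$L_t$ of all $l$ such that $t\cat l$ favors $m\in\dot M$ is infinite. For $l\in L_t$,
let $H_{t,l}\sbst2^l$ be the first set of size at most $m$ such that $t\cat l$ favors
``$m\in\dot M$ and $\dot H_m=H_{t,l}$''. Let
$$K_t=\{y:y\res l\in H_{t,l}\text{ for all but finitely many }l\in L_t\}.$$
This set has at most $m$ elements.

Under the hypothesis of (2), some $T$, with stem $t_0$, forces
$y\res\dot d(m)\in\dot H_m$ for all $m\in\dot M\sm|t_0|$. If a node $t$ of $T$ favors
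$|t|\in\dot M$, then $y\in K_t$. Otherwise choose, for each node $t$ of $T$, a
condition $T^t$ with stem $t$ that forces $|t|\notin\dot M$. The nodes $u$ of $T$ that
belong to $T^t$ whenever $t_0\sbst t\sbst u$ form a condition. It forces
$\dot M\sbst|t_0|$, a contradiction.

Finally, $t$ favors a statement exactly when every tree with stem $t$ is compatible
with some member of a countable antichain representing its Boolean value. This is a
$\Pi^1_1$ assertion, as is maximality of a countable antichain. Absoluteness follows.
\end{proof}

\begin{prop}\label{capture}
Let $I$ be countable and closed, and let $\alpha\in I$ be a Hechler stage. Let
$\dot A$ be a $\bbB_I$-name for an infinite subset of $\omega$, supported by an
$I$-full set $S$. There are countably many $(I,S)$-templates, whose values are
$\bbB_{I\cap\alpha}$-names, such that in $V[G]$ every
$$y\in V_\alpha\cap\liminf_{k\in A}W^{d_\alpha}_k$$
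equals $\Psi(\bar v)$ for one of these templates $\Psi$ and a tuple $\bar v$ from
$S\cup\bigcup\{D_i:i\in I,\ i>\alpha\}$.
\end{prop}

\begin{proof}
For $i\in I$ above $\alpha$, consider the following operations
$\dot B\mapsto\dot B'$ on $\bbB_I$-names for infinite subsets of $\omega$.
\begin{enumerate}
\item[(a)] $\bv{k\in\dot B'}=\bv{k\in\dot B}\res i$.
\item[(b)] If $i$ is a cover or twin stage and $c\in\bbQ_i$, then
$\bv{k\in\dot B'}=(c\wedge\bv{k\in\dot B})\res i$. Here $c$ is viewed as a condition
with the single coordinate $i$.
\item[(c)] If $i$ is a Hechler stage, $\dot B$ is a $\bbB_{I\cap(i+1)}$-name, and
$t\in\omega^{<\omega}$, then $\dot B'$ names the set $B[t]$ of Lemma \ref{onestep},
computed in the extension by $\bbP_{I\cap i}$.
\end{enumerate}
In each case $\dot B'$ is a $\bbB_{I\cap i}$-name for an infinite set. For (a) and
(b), this follows from Lemma \ref{standard}(3), since projection commutes with
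suprema and $c\res i=1$. Call a name \emph{derived} if it is obtained from $\dot A$ by
finitely many operations.

Fix $y$ as in the statement, and let $a=\{k:y\in W^{d_\alpha}_k\}$. This set has a
$\bbB_{\alpha+1}$-name $\dot a$, and $A\sbst^*a$. Let $\beta\ge\alpha+1$ be least such
that some derived $\bbB_{I\cap\beta}$-name $\dot B$ has value $B\sbst^*a$. We claim that
$\beta=\alpha+1$. Suppose not. Take $m$ and $p\in G\cap\bbP_\beta$ forcing
$\dot B\sm m\sbst\dot a$. By the minimality of $\beta$, there are three possibilities.

First, $\beta$ may be a limit ordinal in which $I\cap\beta$ is cofinal. Choose $i\in I$
with $\alpha<i<\beta$ and $p\in\bbP_i$. For $k\ge m$, the element
$p\wedge\bv{k\notin\dot a}$ of $\bbB_i$ is disjoint from $\bv{k\in\dot B}$, and hence
from its projection. So (a) gives $B'\sm m\sbst a$.

Second, $\beta=i+1$ for a cover or twin stage $i\in I$ above $\alpha$. Let $c=p(i)$,
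which may be trivial. For $k\ge m$, the element $(p\res i)\wedge\bv{k\notin\dot a}$ of
$\bbB_i$ is disjoint from $c\wedge\bv{k\in\dot B}$. So (b) gives $B'\sm m\sbst a$.

Third, $\beta=i+1$ for a Hechler stage $i\in I$ above $\alpha$. Lemma \ref{onestep}(1),
applied in $V_i$, gives $t$ with $B[t]\sbst^*a$. By absoluteness, $B[t]$ is the value of
the name produced by (c).

Each possibility contradicts minimality, and the claim is proved. Lemma
\ref{onestep}(2), applied in $V_\alpha$, now shows that $y$ is the $l$-th element, in
the lexicographic order, of a set $K_t$ associated with $\dot B$. By absoluteness, this
description is a $\bbB_{I\cap\alpha}$-name for $y$.

This name is specified by a finite sequence of operations and the pair $(t,l)$. List the
labels occurring in the conditions $c$ of these operations as a tuple $\bar v$. Its
entries lie in $S\cup\bigcup\{D_i:i\in I,\ i>\alpha\}$. The rest of the specification
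consists of stages from $I$, stems, and finitely many natural numbers, and so ranges
over a countable set. For each choice of the rest, let $\Psi(\bar v)$ be the specified
name. Use the value $0$ if $\bar v$ does not describe legitimate operations ending in a
$\bbB_{I\cap(\alpha+1)}$-name, or if $K_t$ has no $l$-th element.

Every $\theta\in\mathcal G(I,S)$ fixes $\dot A$ and preserves the algebras
$\bbB_{I\cap i}$. Hence it commutes with the projections, and with the definable
assignments of Lemma \ref{onestep}. It replaces each condition $c$ by $\theta c$.
Therefore $\theta\Psi(\bar v)=\Psi(\theta\bar v)$, and $\Psi$ is a template.
\end{proof}

\section{Continuous functions (Borel's Conjecture for $\delta$-sets)}\label{kill}

We prove Theorems \ref{main}(2) and \ref{gap}(2). Suppose that $Y\sbst2^\omega$ is an
uncountable $\delta$-set in $V[G]$, with $|Y|<\kappa$ in Case $\gamma$. Since
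$\fb=\kappa$, Lemma \ref{small} applies to all subsets of $Y$ of cardinality less than
$\kappa$. We reach a contradiction in four steps.

\subsubsection*{Step 1: The points of $Y$ appear early}

\begin{lem}\label{early}
$Y\sbst V_\alpha$ for some $\alpha<\kappa$.
\end{lem}

\begin{proof}
Only Case $\pi$ requires an argument. Let $\alpha<\omega_2$ have cofinality $\omega_1$.
We claim that $Y\cap V_\alpha\sbst V_\beta$ for some $\beta<\alpha$. Otherwise there is
$Y_0\sbst Y\cap V_\alpha$, of cardinality $\aleph_1$, that is included in no such
$V_\beta$. By Lemma \ref{small}, $Y_0\sbst\liminf_{k\in A}W^{d_\alpha}_k$ for some
infinite $A$. By Proposition \ref{capture}, there is a countable $I$ such that all points
of $Y_0$ have $\bbB_{I\cap\alpha}$-names. As $I\cap\alpha$ is bounded in $\alpha$, this is
a contradiction.

By Fodor's Lemma, one $\beta$ works for cofinally many $\alpha<\omega_2$. Then
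$Y\sbst V_\beta$.
\end{proof}

\subsubsection*{Step 2: A minimal template}
Apply Lemma \ref{small} and Proposition \ref{capture} to a subset of $Y$ of cardinality
$\aleph_1$, at a sufficiently late Hechler stage. It follows that some template has
uncountably many values in $Y$. Fix such an $(I,S)$-template $\Phi$ with the least possible
number $n$ of variables. Clearly $n\ge1$. Let
$$T=\{\bar u\in Z^n:\bar u\text{ is rigid and }\Phi(\bar u)\in Y\},$$
and let $E$ be the set of all entries of tuples in $T$.

\begin{lem}\label{avoid}
For each countable $R\sbst Z$, some tuple in $T$ has no entry in $R$.
\end{lem}

\begin{proof}
We may assume that $R$ includes the set $S'$ of Lemma \ref{nonrigid}. The values of $\Phi$
at tuples with an entry in $R$ are the values of countably many templates in $n-1$
variables. By minimality, only countably many of them are in $Y$. Any other value of $\Phi$
in $Y$ is attained at a tuple with no entry in $R$, and this tuple is rigid by Lemma
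\ref{nonrigid}.
\end{proof}

\subsubsection*{Step 3: Locating the labels}

\begin{lem}\label{locate}
There is a Hechler stage $\alpha$ such that $Y\sbst V_\alpha$ and
$E\sbst\omega_1\times[\alpha]^{<\omega}$. In Case $\pi$, moreover, $E$ has countably many
labels of each height, and $E\sm D_\alpha$ is countable.
\end{lem}

\begin{proof}
Each real is the value of at most countably many rigid tuples, since $I$-orbits are
countable. In Case $\gamma$ this gives $|E|<\kappa$, which suffices.

In Case $\pi$, let $E_0\sbst E$ have cardinality at most $\aleph_1$. Take a Hechler stage
$\alpha$ with $Y\sbst V_\alpha$ and $E_0\sbst\omega_1\times[\alpha]^{<\omega}$. For each
label in $E_0$, choose a tuple in $T$ containing it. By Lemma \ref{small}, the values of
$\Phi$ at these tuples lie in $\liminf_{k\in A}W^{d_\alpha}_k$ for some infinite $A$. Choose
a countable closed $I'\supseteq I\cup\{\alpha\}$ and an $I'$-full $S'\supseteq S$ such that
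$A$ has a $\bbB_{I'}$-name, forced to be infinite and supported by $S'$. By Proposition
\ref{capture} and Lemma \ref{support},
$$E_0\sbst S'\cup\bigcup\{[D_i]_{I'}:i\in I',\ i>\alpha\}.$$

Let $(\xi,s)\in E_0\sm S'$. As $s\sbst\alpha$, there is $i\in I'$ above $\alpha$ such that
$\rho(\eta,i)\le\xi$ for all $\eta\in s\sm I'$. By ($\rho3$), there are countably many
possibilities for $s$ at each height $\xi$. Suppose in addition that $\xi\ge h(I')$. Then
$\rho(\eta,\alpha)\le\xi$ for all $\eta\in s$: for $\eta\in I'$ by the definition of
$h(I')$, and otherwise by ($\rho2$). Thus $(\xi,s)\in D_\alpha$. Consequently,
$E_0\sm D_\alpha$ is countable.

Since $E_0$ was arbitrary, $E$ has countably many labels of each height. Hence
$|E|\le\aleph_1$, and we may take $E_0=E$.
\end{proof}

\subsubsection*{Step 4: The twins}
Fix $\alpha$ as in Lemma \ref{locate}. Take $q\in G$ forcing that $\dot Y$ is a
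$\delta$-set and that the conclusions of Lemmas \ref{avoid} and \ref{locate} hold, for this
$\Phi$ and this $\alpha$. We now work in $V$.

Recursively choose, for $\nu<\omega_1$, conditions $p_\nu\le q$ and tuples $\bar u_\nu$ with
pairwise disjoint sets of entries, such that
$$p_\nu\Vdash\bar u_\nu\in\dot T.$$
In Case $\pi$, require also that the entries of $\bar u_\nu$ lie in $D_\alpha$ and have
height at least $\nu$. The two lemmas make this possible. All entries are in
$\omega_1\times[\alpha]^{<\omega}$.

Fix $\beta<\kappa$ above $\alpha$ with all $p_\nu$ in $\bbP_\beta$. For each $\nu$ and each
countable closed $J\sbst\beta$, choose a reduction $r_{\nu,J}\in\bbP_J$ of $p_\nu$. That is,
every nonzero element of $\bbB_J$ below $r_{\nu,J}$ is compatible with $p_\nu$. There are
fewer than $\kappa$ pairs $(\nu,J)$. So there is a twin stage $j>\beta$, with task $\Phi$,
such that
\begin{equation}\label{fresh}
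j\notin s\quad\text{for all }\nu,\ J\text{ and }(\xi,s)\in\lab(r_{\nu,J}).
\end{equation}
Write $C_k=C^j_k$.

\begin{lem}\label{twincover}
The condition $q$ forces that $(C_k)$ is an $\omega$-sequence for $Y$.
\end{lem}

\begin{proof}
Argue in an extension by a generic filter containing $q$. Let $\bar u$ and $\sigma_j\bar u$
be rigid. The first entry $(\xi,s)$ of one of them has $j\in s$, and so is not in $E$. Thus
$\Phi(\bar u)$ and $\Phi(\sigma_j\bar u)$ are not both in $Y$.

Let $Y_0\sbst Y$ be finite. Then $Y_0\in V_j$. Given $(t,F)\in\bbQ_j$, choose for each
$\bar u\in F$ as above one of the two values that is not in $Y_0$. Some clopen set includes
$Y_0$ and omits the finitely many chosen points, and it may be appended to $t$. By
genericity over $V_j$, infinitely many $C_k$ include $Y_0$.
\end{proof}

The condition $q$ forces $|\dot T|<\kappa$. By Lemmas \ref{twincover} and \ref{small}, there
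is a name $\dot A$ for an infinite subset of $\omega$ such that
$$q\Vdash\Phi(\bar u)\in\liminf_{k\in\dot A}\dot C_k\text{ for all }\bar u\in\dot T.$$
Choose a countable closed $I'$ containing $\alpha$ and $j$, such that $\dot A$ is a
$\bbB_{I'}$-name. Then $I=I_j\sbst I'$. Let $S'\supseteq S$ be an $I'$-full support of
$\dot A$. For $\bar u\in Z^n$, define
$$b(\bar u)=\bv{\bar u\text{ is rigid and }
\Phi(\bar u)\in\liminf_{k\in\dot A}\dot C_k}\in\bbB_{I'}.$$
Then $\theta b(\bar u)=b(\theta\bar u)$ for all $\theta\in\mathcal G(I',S')$.

Take $\nu$ such that $\bar u=\bar u_\nu$ has no entry in $S'$ and, in Case $\pi$,
$\nu\ge h(I')$. Then $\bar u\in D_j^{\,n}$. This is trivial in Case $\gamma$. In Case $\pi$,
each entry $(\xi,s)$ has $\xi\ge h_j$, and for $\eta\in s$ property ($\rho1$) gives
$$\rho(\eta,j)\le\max\{\rho(\eta,\alpha),\rho(\alpha,j)\}\le\xi.$$
Hence the conditions $(t,F)$ with $\bar u\in F$ are dense in $\bbQ_j$. So it is forced that,
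if $\bar u$ and $\sigma_j\bar u$ are rigid, then only finitely many $C_k$ contain both
$\Phi(\bar u)$ and $\Phi(\sigma_j\bar u)$. As $\dot A$ is forced to be infinite,
\begin{equation}\label{disjoint}
b(\bar u)\wedge b(\sigma_j\bar u)=0.
\end{equation}

Let $J=I'\cap\beta$ and $r=r_{\nu,J}$. We have $p_\nu\le b(\bar u)$ and
$p_\nu\in\bbB_\beta$, so $p_\nu$ is disjoint from $(\neg b(\bar u))\res\beta$. The latter
element is in $\bbB_J$, by Lemma \ref{standard}(3). Since $r$ is a reduction of $p_\nu$, it
is disjoint from this element too. Thus
$$r\le b(\bar u).$$

Let $\tau$ act as $\sigma_j$ on $[\bar u]_{I'}$, and as the identity elsewhere. It fixes
$S'$ pointwise and commutes with $\sigma_i$ for all $i\in I'$. It also preserves these sets
$D_i$, trivially in Case $\gamma$ and by Lemma \ref{types}(2) in Case $\pi$. Therefore
$\tau\in\mathcal G(I',S')$, and
$$\tau r\le b(\sigma_j\bar u).$$

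Finally, $j\notin J$. By \eqref{fresh}, no label $(\xi,s)$ in $[\lab(r)]_J$ has $j\in s$.
Every label in $\lab(r)$ that is moved by $\tau$ is sent to a label $(\xi,s)$ with $j\in s$.
By Lemma \ref{copy}, applied to $\bbP_J$, the conditions $r$ and $\tau r$ are compatible.
This contradicts \eqref{disjoint}.

Theorems \ref{main} and \ref{gap} are proved.\qed

\section{Some consequences, and the remaining case}\label{conseq}

Although Theorem \ref{main} speaks of sets of reals, it has consequences for all
Tychonoff spaces.

\begin{cor}
In the model of Theorem \ref{main}:
\begin{enumerate}
\item Every Tychonoff space with property $\delta$ has property $\gamma$, but some
$\pi$-set is not a $\delta$-set.
\item Every separable Fr\'echet--Urysohn space of the form $\C(Y)$ is metrizable, but some
separable Pytkeev space of this form is not.
\end{enumerate}
\end{cor}

\begin{proof}
The set $X$ provides both examples. Property $\delta$ passes to continuous images, so every
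separable metrizable continuous image of a space with this property is countable.

(1) Let $\mathcal U$ be an open $\omega$-cover of a Tychonoff space $Y$ with property
$\delta$. As $Y$ is zero-dimensional, the clopen subsets of members of $\mathcal U$ form an
$\omega$-cover $\mathcal V$. Since $Y\in\LI(\mathcal V)$, we have
$Y\in\LI(\{V_k:k<\omega\})$ for a countable subfamily, which must be an $\omega$-cover. The
continuous map $y\mapsto\{k:y\in V_k\}$ has countable range. Let $y_0,y_1,\dots$ realize all
of its values, and choose $k_m$ with $y_0,\dots,y_m\in V_{k_m}$. Then $Y=\liminf_mV_{k_m}$.
Enlarge each $V_{k_m}$ to a member of $\mathcal U$.

(2) A countable dense subset of $\C(Y)$ separates points, and so defines a continuous
injection of $Y$ into $\R^\omega$. If $Y$ has property $\gamma$, it follows that $Y$ is
countable.
\end{proof}

Thus a positive answer to the Gerlits--Nagy Problem does not entail a positive answer to
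either of Sakai's problems. Nor do the conditions of Theorem \ref{OTthm} help.

\begin{cor}
Consistently, there is $X\sbst\R$ satisfying $\mathsf S_1(\Gamma,\Gamma)$ hereditarily, such
that all countable subspaces of $\B(X)$ have the Pytkeev property, but some countable
subspace of $\C(X)$ is not Fr\'echet--Urysohn.
\end{cor}

\begin{proof}
Take $X$ from Theorem \ref{main}. Sets of cardinality less than $\fb$ satisfy
$\mathsf S_1(\Gamma,\Gamma)$ \cite{JMSS}. The space $\C(X)$ has countable tightness and is
not Fr\'echet--Urysohn.
\end{proof}

Of the three assertions ``all $\gamma$-sets are countable'', ``all $\delta$-sets are
countable'' and ``all $\pi$-sets are countable'', the last is now known to be strictly
stronger than the other two. One comparison remains.

\begin{prob}\label{open}
If there is an uncountable $\delta$-set, must there be an uncountable $\gamma$-set?
\end{prob}

In a model where the answer is negative, $\fb>\aleph_1$ by \cite{OTlin}, and every
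uncountable $\delta$-set has cardinality at least $\fb$ by Lemma \ref{small}. A negative
answer therefore requires a gap in the cardinalities of $\delta$-sets. Theorem \ref{gap}
shows that such a gap can occur.

\end{document}
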